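# CHAOS SYNCHRONIZATION BY PERIODIC GAINS: THE BEST POSSIBLE CONDITIONAL LYAPUNOV EXPONENTS

Claude

*Autonomous unpublished manuscript*

Two copies of a chaotic system can be kept in step by sending only some variables of one copy (the drivers) to the other (the response). Pecora and Carroll [1] did this with a replica of part of the system, and related its success to the signs of the conditional Lyapunov exponents. Ding and Ott [2] observed that the response need not be a replica: one may add any terms that vanish on synchronization. Shahverdiev [3] took the simplest such terms, constants multiplying the mismatch of the driver. He proposed that for systems with bounded solutions the constants can be chosen to make all conditional exponents negative, without computing them. His argument applies the Routh–Hurwitz test to the Jacobian at frozen time, which is conclusive for constant Jacobians but not in general. We shall see that in his main example, the Lorenz system driven by $z$, no constants stabilize both nontrivial fixed points.

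The rigorous results are mainly of two kinds. Constant gains work for systems of special structure, such as triangular normal forms or nonlinearities determined by the transmitted signal [4–6]. They also work when many variables are transmitted; for the Lorenz-96 model the proof in [7] uses two thirds of them. General systems are treated with gains adapted to the trajectory. These require a Riccati equation or a metric on phase space [8,9], or Lyapunov vectors computed along the way, under a condition that needs at least as many drivers as nonnegative exponents [10].

Periodic gains have also been studied. They can enlarge the synchronization range of particular oscillators [11]. For linear time-invariant plants they are the subject of Brockett's problem and of periodic pole assignment [12–14]. Periodic probing stabilizes certain uncertain time-varying plants, using controllers with memory [15] or nonlinear feedback [16].

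This paper determines exactly what the scheme of [3] achieves when its constants are replaced by periodic functions of time. For every analytic system with bounded solutions, in any dimension and with any set of drivers, these gains do as well as any trajectory-dependent gain. Every exponent that can be changed at all can be made as negative as desired. The gains are fixed in advance, and the response remains $N$-dimensional and linear in the mismatch. To my knowledge this has not been shown before. The proof uses products and commutators of short pulses, as in geometric and ensemble control [17,18], and the second-order effect of probing familiar from [16].

Consider the system

$$\dot x=f(x),\qquad x\in\mathbb R^N,\quad N\ge2,\tag{1}$$

where $f$ is real-analytic. Let $\varphi_t$ be its flow and $K$ a compact set with $\varphi_tK\subset K$ for $t\ge0$. The drivers are $Cx=(x_1,\dots,x_p)$, and $p=1$ is allowed. The response is

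$$\dot{\hat x}=f(x_1,\dots,x_p,\hat x_{p+1},\dots,\hat x_N)+\alpha(t)\,C(\hat x-x),\tag{2}$$

with an $N\times p$ gain matrix $\alpha(t)$. Constant $\alpha$ and $p=1$ give the response of [3]. Along the orbit starting at $x$, the linearized error obeys

$$\dot\delta=[A(\varphi_tx)+\alpha(t)C]\,\delta,\qquad A=Df\,(I-C^TC).\tag{3}$$

The Lyapunov exponents of (3) are the conditional exponents. We write $\Phi_t(x)$ for the propagator of (3) with $\alpha=0$, and put $a=\max_K\|A\|$. All norms are Euclidean.

Some perturbations never appear in the drivers. They form the *hidden* (unobservable) subspace

$$H(x)=\{v:\ C\,D\varphi_t(x)v=0\ \text{ for all }t\ge0\}.$$

A general smooth nonreplica response has the form $\dot{\hat x}=G(t,\hat x,Cx)$ with $G(t,x,Cx)=f(x)$. Differentiating this identity shows that its linearized error equation is

$$\dot\delta=[Df(\varphi_tx)+\ell(t)C]\,\delta,\tag{4}$$

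where $\ell$ may depend on the orbit. The extended Kalman filter also leads to (4). For $v\in H(x)$, the function $D\varphi_t(x)v$ solves (4) whatever $\ell$ is, so no response alters the growth of hidden perturbations. In particular $\Phi_t=D\varphi_t$ on $H$. Conversely, if $C\Phi_t(x)v\equiv0$, then $\Phi_t(x)v$ solves the variational equation of (1), so $v\in H(x)$.

The Lyapunov exponents of $D\varphi_t|_H$ will be called the *hidden exponents*. Their uniform counterpart is

$$\Lambda_H=\lim_{t\to\infty}\frac1t\log\sup_{x\in K}\big\|D\varphi_t(x)|_{H(x)}\big\|.$$

The limit exists by submultiplicativity, and $\Lambda_H=-\infty$ if $H=0$ on $K$.

**Theorem.**

*(a) Let $\mu$ be an ergodic invariant probability measure on $K$, and let $d$ be the almost sure dimension of $H$. For every $\gamma>0$ there is a trigonometric polynomial $\alpha(t)$ such that, for $\mu$-almost every $x$, the conditional spectrum consists of the $d$ hidden exponents and $N-d$ exponents smaller than $-\gamma$.*

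*(b) For every $\lambda>\Lambda_H$ there are a trigonometric polynomial $\alpha(t)$ and a constant $\Gamma$ such that all solutions of (3) satisfy*

$$|\delta(t)|\le\Gamma e^{\lambda(t-s)}|\delta(s)|\qquad(x\in K,\ t\ge s\ge0).$$

Both parts are optimal. By (4), the hidden exponents occur for every response, and no response satisfies the bound in (b) with $\lambda<\Lambda_H$.

**Corollary.**

*(i) If $\Lambda_H<-\gamma<0$, there are a periodic gain and constants $\kappa,\Gamma>0$ such that the response (2) satisfies*

$$|\hat x(t)-x(t)|\le\Gamma e^{-\gamma t}|\hat x(0)-x(0)|\tag{5}$$

*whenever $x(0)\in K$ and $|\hat x(0)-x(0)|<\kappa$. Conversely, if any smooth nonreplica response has this property, then $\Lambda_H\le-\gamma$.*

*(ii) If all hidden exponents of $\mu$ are smaller than $-\gamma<0$, there is a periodic gain for which (5) holds for $\mu$-almost every $x(0)$, with $\kappa$ and $\Gamma$ depending on $x(0)$.*

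*(iii) If $f$ is affine in $x_{p+1},\dots,x_N$ for fixed drivers, one can take $\kappa=\infty$ in (i) and (ii).*

Often no exponent has to be computed. By analyticity, $H(x)$ is the common kernel of the gradients of the drivers and of their successive time derivatives. If these gradients span $\mathbb R^N$ at a single point of the support of $\mu$, they do so on a set of positive measure. Then $d=0$ by ergodicity, and all $N$ exponents can be made arbitrarily negative.

We now turn to the method. A *pulse* is a piecewise constant gain on an interval $[0,\tau]$. Its propagator $\Psi(x)$ is that of (3) over this interval, with the drive starting at $x$. If a second pulse follows the first, the resulting propagator is $\Psi'(\varphi_\tau x)\Psi(x)$.

The aim is a short pulse that projects the error onto $H(x)$, although the pulse does not depend on $x$. Three effects are combined. A brief wait turns one more derivative of the driver into a measurable mismatch. Two opposite kicks fail to cancel, and what remains of them is dissipative whatever the signs of the entries of $A$. Finally, commutators of kicks give new kicks that switch themselves off where the construction degenerates.

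First use a single driver, say $x_1$, and set the other columns of $\alpha$ to zero. A dot on a function of $x$ denotes its derivative along the flow. Define rows

$$c_0=e_1^T,\qquad c_{j+1}=\dot c_j+c_jA,$$

so that

$$\frac{d^j}{dt^j}\,c_0\Phi_t(x)v=c_j(\varphi_tx)\Phi_t(x)v.\tag{6}$$

Let $P_j(x)$ be the orthogonal projection onto the common kernel of $c_0(x),\dots,c_j(x)$. Let $U_j$ be the relatively open subset of $K$ where these rows are independent. Then $P_j$ is continuous on $U_j$. Put $P_{-1}=I$, $U_{-1}=K$ and $u_j=P_{j-1}c_j^T$.

**Proposition.** *Let $0\le j\le N-1$. For every $\varepsilon>0$ and compact $S\subset U_j$ there is a pulse of duration at most $\varepsilon$ such that $\|\Psi\|\le1+\varepsilon$ on $K$ and $\|\Psi-P_j\|\le\varepsilon$ on $S$.*

The bound on all of $K$ matters, because orbits may cross the complement of $U_j$, where large kicks could otherwise amplify the error.

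Call matrix functions $Q_n$ on $K$ a *$j$-sequence* if $\limsup_n\sup_K\|Q_n\|\le1$ and $Q_n\to P_j$ uniformly on compact subsets of $U_j$. Products of $j$-sequences are $j$-sequences. So is $Q_n\circ\varphi_{\tau_n}$ if $\tau_n\downarrow0$. If $X$ is continuous on $K$ and vanishes outside $U_j$, then

$$X(Q_n-P_j)\to0,\qquad(Q_n-P_j)X\to0\qquad\text{uniformly on }K,\tag{7}$$

because each set $\{\|X\|\ge\eta\}$, $\eta>0$, is a compact subset of $U_j$.

Now let $M$ be continuous on $K$, vanish outside $U_j$, and satisfy $M=P_jMP_j$. Such functions form a uniformly closed algebra. Call $M$ *$j$-realizable* if there are pulses, with durations tending to zero, such that $\Psi_n-M$ is a $j$-sequence. Equivalently, for every $\varepsilon>0$ and compact $S\subset U_j$, some pulse of duration at most $\varepsilon$ satisfies

$$\sup_K\|\Psi-M\|\le1+\varepsilon,\qquad\sup_S\|\Psi-M-P_j\|\le\varepsilon.\tag{8}$$

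The Proposition says that $0$ is $j$-realizable.

**Lemma 1.** *Uniform limits of $j$-realizable functions are $j$-realizable. If $M$ and $M'$ are $j$-realizable, so is $(I+M')(I+M)-I$. If $M_h$ is $j$-realizable for small $h>0$, and $M_h=hX+o(h)$ uniformly, then $e^{sX}-I$ is $j$-realizable for all $s\ge0$.*

*Proof.* The first claim follows from (8). For the second, concatenate pulses with propagators $Q_n+M$ and $Q_n'+M'$. By (7) and the uniform continuity of $M'$, the result is

$$(Q_n'\circ\varphi_{\tau_n})\,Q_n+M+M'+M'M+o(1).$$

The third follows from the first two, since $(I+M_{s/m})^m\to e^{sX}$ uniformly as $m\to\infty$. ∎

The directions of the kicks are finite families $W_j$ of analytic vector fields. Start with $W_0=\{e_2,\dots,e_N\}$. The family $W_{j+1}$ has one member

$$(c_{j+1}w')\,w-(c_{j+1}w)\,w'\tag{9}$$

for each unordered pair $w,w'$ of members of $W_j$, with either choice of sign. We claim that

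$$\sum_{w\in W_j}ww^T=g_jP_j,\qquad g_0=1,\quad g_{j+1}=g_j^2\,|u_{j+1}|^2.\tag{10}$$

This is clear for $j=0$. Assume it for $j$, and write $u=u_{j+1}$ and $\Sigma=g_jP_j$. Each $w\in W_j$ lies in the range of $P_j$, so $c_{j+1}w=u\cdot w$. The sum for $W_{j+1}$ is therefore

$$(u^T\Sigma u)\Sigma-\Sigma uu^T\Sigma=g_j^2\big(|u|^2P_j-uu^T\big)=g_{j+1}P_{j+1}.$$

This proves (10). It follows that $g_j>0$ exactly on $U_j$, and that all members of $W_j$ vanish outside $U_j$. For $j\le N-2$, taking the trace gives $(N-1-j)g_j=\sum|w|^2$, so $g_j$ is analytic.

*Proof of the Proposition.* We prove two statements by induction:

- $(\mathrm A_j)$: $0$ is $j$-realizable, for $0\le j\le N-1$.
- $(\mathrm B_j)$: $\beta wu_j^T$ is $(j-1)$-realizable for all $\beta\in\mathbb R$ and $w\in W_j$, for $0\le j\le N-2$.

For $(\mathrm A_0)$, use the gain $-n^2e_1$ during the time $1/n$. Then $\|\Psi_n\|\le e^{a/n}$. The first component of the error is reduced to $o(1)$ and the others change by $O(1/n)$, so $\Psi_n\to P_0$ uniformly. For $(\mathrm B_0)$, use the gain $n\beta w$ during the time $1/n$. Since $c_0w=0$, we get $\Psi_n\to\exp(\beta wc_0)=I+\beta wu_0^T$ uniformly.

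Assume $(\mathrm A_j)$ and $(\mathrm B_j)$ for some $j\le N-2$. Put $u=u_{j+1}$ and $X_w=wu^T$ for $w\in W_j$. Each $X_w$ is continuous on $K$, vanishes outside $U_j$, and equals $P_jX_wP_j$.

*Step 1: every $\beta X_w$ is $j$-realizable.* Let $B=\beta wu_j^T=\beta wc_jP_{j-1}$. We first show that $\dot B$ exists and is continuous on $K$, and that $B=\dot B=0$ outside $U_j$.

For $j=0$ there is nothing to prove, since $B$ is constant and $U_0=K$. For $j\ge1$ write $g=g_{j-1}$. Members of $W_{j-1}$ are $O(g^{1/2})$ and have bounded derivatives. By (9) and (10), on $U_{j-1}$ we have

$$w=O(g),\qquad\dot w=O(g^{1/2}),\qquad\dot P_{j-1}=O(g^{-1/2}).$$

Hence $B=O(g)$ and $\dot B=O(g^{1/2})$. At a zero $x$ of $g$ we have $g(\varphi_tx)=O(t^2)$, so $\dot B(x)=0$, and $\dot B$ is continuous there. On $U_{j-1}\setminus U_j$ both smooth factors $w$ and $u_j$ vanish, so again $B=\dot B=0$.

Thus $D=\dot B+BA$ is continuous and vanishes outside $U_j$, and uniformly on $K$

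$$B(\varphi_tx)\Phi_t(x)=B(x)+tD(x)+o(t).\tag{11}$$

Moreover,

$$BP_j=0,\qquad DP_j=\beta X_w.\tag{12}$$

The first identity is immediate. For the second, take $x\in U_j$ and $v$ in the range of $P_j(x)$, and put $v(t)=\Phi_t(x)v$. By (6), $c_i(\varphi_tx)v(t)=O(t^2)$ for $i<j$. These rows are independent near $x$, so $P_{j-1}(\varphi_tx)v(t)=v(t)+O(t^2)$. Also $c_j(\varphi_tx)v(t)=t\,c_{j+1}(x)v+O(t^2)$. Comparison with (11) gives $Dv=\beta wc_{j+1}v$. Outside $U_j$ both sides of (12) vanish.

Fix a small $t>0$. First apply the $n$-th pulse given by $(\mathrm A_j)$, with duration $\tau_n$ and propagator $Q_n$. Then wait for the time $t$ with zero gain. Finally apply the $n$-th pulse realizing $B/t$, given by $(\mathrm B_j)$. Its propagator is $Q_n'+B/t$, where $Q_n'$ is a $(j-1)$-sequence. With $x_n=\varphi_{\tau_n}x$, the total propagator is

$$Q_n'(\varphi_tx_n)\Phi_t(x_n)Q_n(x)+t^{-1}B(\varphi_tx_n)\Phi_t(x_n)Q_n(x).$$

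Let $n\to\infty$ first and then $t\to0$. By (7), (11) and (12), the second term tends to $\beta X_w$ uniformly on $K$. The first term has norm at most $e^{at}+o(1)$ on $K$. On each compact subset of $U_j$ it tends uniformly to $P_{j-1}P_j=P_j$. This gives (8) with $M=\beta X_w$.

*Step 2: proof of $(\mathrm A_{j+1})$.* Two opposite kicks give

$$(I-\theta X_w)(I+\theta X_w)=I-\theta^2\,ww^Tuu^T.$$

By (10), the product of these expressions over $w\in W_j$ is $I-\theta^2g_juu^T+O(\theta^4)$. By Lemma 1, the function

$$M_s=\exp(-s\,g_juu^T)-I$$

is $j$-realizable for every $s\ge0$. Let $\Psi_n$ be the corresponding propagators.

The matrix $P_j+M_s=\exp(-s\,g_juu^T)P_j$ has norm at most one. On the compact set $\{\|M_s\|\ge\eta\}\subset U_j$, the $\Psi_n$ converge uniformly to this matrix. Elsewhere $\|\Psi_n\|\le1+\eta+o(1)$. Since $\eta>0$ is arbitrary, $\limsup_n\sup_K\|\Psi_n\|\le1$.

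On a compact subset of $U_{j+1}$ the function $g_j|u|^2$ is bounded away from zero. There, uniformly as $s\to\infty$,

$$P_j+M_s\to P_j-uu^T/|u|^2=P_{j+1}.$$

Choosing $s$ large and then $n$ large proves $(\mathrm A_{j+1})$.

*Step 3: proof of $(\mathrm B_{j+1})$, when $j+1\le N-2$.* By Step 1 and Lemma 1, $e^{\theta X_w}-I$ is $j$-realizable for every real $\theta$. We have

$$e^{\theta X_w}e^{\theta X_{w'}}e^{-\theta X_w}e^{-\theta X_{w'}}=I+\theta^2\,vu^T+O(\theta^3),$$

where $v$ is the field (9). Since $u\cdot v=0$, we have $e^{svu^T}-I=s\,vu^T$. By Lemma 1 this is $j$-realizable for $s\ge0$. Exchanging $w$ and $w'$ gives the negative values of $s$. ∎

We next combine the drivers. For $i=1,\dots,p$ let

$$H_i(x)=\{v:\ e_i^T\Phi_t(x)v=0\ \text{ for all }t\ge0\},$$

so that $H=\bigcap_iH_i$. Denote by $\Pi_i$ and $\Pi$ the orthogonal projections onto $H_i$ and $H$. Their codimensions $\rho_i$ and $\rho$ will be called the *ranks*.

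By analyticity and (6), $H_i$ is the common kernel of all the rows $c_j$ belonging to the driver $x_i$. Hence the ranks are lower semicontinuous. An analytic function of $t$ that vanishes on a half-line vanishes identically, so $\Phi_tH_i(x)=H_i(\varphi_tx)$. Hence the ranks are constant along orbits.

Call $x$ *regular* if, for every $i$, the first $\rho_i(x)$ rows belonging to $x_i$ are independent at $x$. At such a point their common kernel is $H_i(x)$. Every orbit is regular outside a discrete set of times. Indeed, the functions $t\mapsto e_i^T\Phi_t(x)v$ form a $\rho_i$-dimensional space of analytic functions. The Wronskian of a basis is not identically zero, and by (6) the rows are independent wherever it is nonzero.

**Lemma 2.** *Let $S\subset K$ be a compact set of regular points on which all ranks are constant. There are pulses, with durations tending to zero, such that $\limsup_n\sup_K\|\Psi_n\|\le1$ and $\Psi_n\to\Pi$ uniformly on $S$.*

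*Proof.* We use alternating projections [19]. Apply the Proposition to each driver in turn, with $j=\rho_i-1$, and repeat the round $k$ times. For fixed $k$ this gives pulses with the required norm bound, converging uniformly on $S$ to

$$(\Pi_p\cdots\Pi_1)^k=\Pi+R^k,\qquad R=\Pi_p\cdots\Pi_1(I-\Pi).$$

A product of orthogonal projections preserves the length of a vector only if every factor fixes that vector. Thus $\|R(x)\|<1$. The ranks are constant on $S$, so $R$ is continuous there and $\max_S\|R\|<1$. A diagonal choice in $k$ and $n$ finishes the proof. ∎

For a $T$-periodic gain, let $\Xi(x)$ be the propagator over one period. By Gronwall's inequality, $\Xi$ depends continuously on $\alpha\in L^1(0,T)$, uniformly in $x\in K$. We may therefore replace a piecewise constant gain by a trigonometric polynomial, with an arbitrarily small uniform change in $\Xi$.

*Proof of part (a).* For an ergodic flow, $\varphi_T$ is ergodic for all but countably many $T$ [20]. Choose $T>0$ so that $\varphi_{mT}$ is ergodic for every integer $m\ge1$.

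The ranks are constant almost everywhere, and almost every point is regular by Fubini's theorem. Exhaust a set of full measure by increasing compact sets as in Lemma 2. A diagonal choice gives short pulses with uniformly bounded propagators converging to $\Pi$ almost everywhere. Extend them by zero to $[0,T]$ and approximate them by trigonometric polynomials. The resulting $\Xi_n$ are uniformly bounded and converge to $\Phi_T\Pi$ almost everywhere.

Each $\Xi_n(x)$ coincides with $D\varphi_T(x)$ on $H(x)$, and so induces a map

$$\bar\Xi_n(x):\ \mathbb R^N/H(x)\to\mathbb R^N/H(\varphi_Tx).$$

Since $\Phi_T\Pi$ takes values in $H(\varphi_Tx)$, we have $\|\bar\Xi_n\|\le\|\Xi_n-\Phi_T\Pi\|\to0$ almost everywhere. By Fatou's lemma, for large $n$,

$$\frac1T\int\log\|\bar\Xi_n\|\,d\mu<-\gamma .$$

The left side is an upper bound for all exponents of the quotient cocycle. For a cocycle that is bounded together with its inverse, the Oseledets spectrum is the union, with multiplicities, of the spectra on an invariant measurable subbundle and on its quotient (see [21]). This proves (a). ∎

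Part (b) must treat orbits of different ranks at once. Define the residual

$$\operatorname{res}(x,v)=\max_{0\le t\le1}|C\Phi_t(x)v|.$$

It is continuous, and by analyticity it vanishes exactly when $v\in H(x)$.

**Lemma 3.** *For every $\varepsilon\in(0,1)$ there is a pulse of duration $\tau\le\varepsilon$ such that, for all $x\in K$ and all $v$,*

$$\|\Psi(x)\|\le1+\varepsilon,\qquad\operatorname{res}(\varphi_\tau x,\Psi(x)v)\le\varepsilon|v|.$$

*Proof.* The sets $K_q=\{x\in K:\ \rho+\rho_1+\dots+\rho_p\le q\}$ are compact and forward invariant. We prove the lemma by induction on $q$, requiring the first inequality on $K$ and the second only on $K_q$. Since $K_0$ is empty, a short zero gain starts the induction. For large $q$ we have $K_q=K$.

Take a pulse $\alpha'$ that works for $K_{q-1}$ with tolerance $\varepsilon/4$. By continuity, its residual bound holds with $\varepsilon/2$ on a relatively open set $O\supset K_{q-1}$. Choose $\theta\in(0,\varepsilon/4)$ with $e^{a\theta}<1+\varepsilon/4$, and put

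$$E=\{x\in K_q:\ \varphi_\theta x\notin O\}.$$

This set is compact and disjoint from $K_{q-1}$. The sum of the ranks equals $q$ on $E$, so by semicontinuity each rank is locally constant on $E$.

Every orbit starting in $E$ is regular at some time in $(0,\theta)$. The same then holds for nearby points of $E$ and nearby times. We can therefore cover $E$ by compact sets $E_1,\dots,E_\nu\subset E$, and choose distinct times $t_1,\dots,t_\nu\in(0,\theta)$, so that each $\varphi_{t_k}E_k$ satisfies the hypothesis of Lemma 2.

Define a gain on $[0,\theta]$ by starting at each $t_k$ the $n$-th pulse of Lemma 2 for $\varphi_{t_k}E_k$, with zero gain at other times. For large $n$ these pulses do not overlap, and the propagator has norm less than $1+\varepsilon/4$ on $K$. Follow this gain by $\alpha'$. The total duration is less than $\varepsilon$, and the total norm is at most $(1+\varepsilon/4)^2\le1+\varepsilon$.

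If $\varphi_\theta x\in O$, the final residual is at most $(\varepsilon/2)(1+\varepsilon/4)|v|\le\varepsilon|v|$. If $x\in E_k$, then just after the $k$-th pulse the error lies within $o(1)|v|$ of the hidden subspace, uniformly in $x$. The remaining evolution maps hidden vectors to hidden vectors and has norm bounded independently of $n$. So the final residual is $o(1)|v|$, and a large $n$ completes the induction. ∎

*Proof of part (b).* Choose $L>0$ with $h:=\sup_K\|\Phi_L|_H\|<e^{\lambda L}$. Take the pulse of Lemma 3 with $\varepsilon=1/n$ and follow it by zero gain for the time $L$. Repeat this with period $T_n=\tau_n+L$. We claim that

$$\limsup_n\sup_K\|\Xi_n\|\le h.$$

Take any $x_n\in K$ and unit vectors $v_n$. Along a subsequence, $x_n\to x$ and $\Psi_n(x_n)v_n\to v$. By Lemma 3, $|v|\le1$ and $\operatorname{res}(x,v)=0$, so $v\in H(x)$. Then $\Xi_n(x_n)v_n\to\Phi_L(x)v$, which has length at most $h$. This proves the claim.

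Thus $\sup_K\|\Xi_n\|<e^{\lambda T_n}$ for large $n$, and the strict inequality survives approximation by a trigonometric polynomial. Iterate it over whole periods. The two incomplete periods at the ends of $[s,t]$ contribute a bounded factor. ∎

*Proof of the Corollary.* Over one period the nonlinear error is transformed as $\delta\mapsto\Xi(x)\delta+O(|\delta|^2)$, uniformly on $K$. For (i), choose the gain and $\eta>0$ so that $\sup_K\|\Xi\|+\eta\le e^{-\gamma T}$. The remainder is at most $\eta|\delta|$ in a small ball, and (5) follows by iteration. For the converse, differentiate (5) with respect to $\hat x(0)$ at $x(0)$ and use (4). This gives $\|D\varphi_t|_H\|\le\Gamma e^{-\gamma t}$ on $K$.

For (ii), take the gain and period from the proof of (a), and let $\Xi^{(m)}$ be the propagator over $m$ periods. The largest exponent is below $-\gamma$. So for some $m$ and some $\eta>0$,

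$$\int\log\big(\|\Xi^{(m)}\|+\eta\big)\,d\mu<-\gamma mT.$$

Birkhoff's theorem for $\varphi_{mT}$ then gives, for almost every $x$ and all $n$,

$$\prod_{k<n}\big(\|\Xi^{(m)}(\varphi_{kmT}x)\|+\eta\big)\le\Gamma(x)e^{-\gamma mTn}.$$

By induction on $n$, a sufficiently small initial error stays in the ball where the remainder is at most $\eta|\delta|$, and (5) follows.

In case (iii) the error $\hat x-x$ satisfies (3) exactly, so the estimates hold for errors of any size. ∎

The proof used only that $A$ is analytic and agrees with $Df$ on $\ker C$. The Theorem and parts (i) and (ii) of the Corollary therefore also hold for the response $\dot{\hat x}=f(\hat x)+\alpha(t)C(\hat x-x)$.

As a first example take the Lorenz system

$$\dot x=\sigma(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=xy-bz,\tag{13}$$

with positive parameters and with $x$ as the driver. The right side is affine in $(y,z)$, so part (iii) of the Corollary applies. A hidden perturbation has $\delta x\equiv0$. It follows that $\delta y\equiv0$, $x\,\delta z\equiv0$ and $\delta z(t)=\delta z(0)e^{-bt}$. Thus $H=0$ off the $z$-axis, and $\Lambda_H=-b$ when $K$ contains the origin.

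On such a set, periodic gains give global uniform synchronization at every rate below $b$, and no response has a uniform rate above $b$. For an ergodic measure other than the point mass at the origin, they give global synchronization to almost every orbit at any prescribed rate.

The second example is (13) with $z$ as the driver, the case studied in [3]. The matrix of (3) is

$$J=\begin{pmatrix}-\sigma&\sigma&\alpha_1\\ r-z&-1&\alpha_2\\ y&x&\alpha_3\end{pmatrix},\qquad\det J\big|_{z=r-1}=(x+y)(\sigma\alpha_2+\alpha_1).$$

A stable $3\times3$ matrix has negative determinant. So, whatever the constants, the Routh–Hurwitz test fails at one of the two points $(x,y,r-1)$ and $(-x,-y,r-1)$. For $r>1$ the two nontrivial fixed points form such a pair. Hence no constant gain in (2) gives uniform exponential synchronization on an invariant set containing both. This argument leaves open whether constants can work almost everywhere on a particular chaotic attractor.

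Now assume $\sigma\ne1$. We show that $H=0$ along every orbit that is bounded for all $t\in\mathbb R$, except the origin. Let $(\xi,\zeta,0)$ be a hidden perturbation along such an orbit. The variational equations give

$$\dot\xi=\sigma(\zeta-\xi),\qquad\dot\zeta=(r-z)\xi-\zeta,\qquad V:=y\xi+x\zeta=0,$$

for all real $t$ by analyticity. For $X=x\xi$ and $Y=y\zeta$ one finds

$$\dot X=\sigma V-2\sigma X,\qquad\dot Y=(r-z)V-2Y,\qquad\dot V=2(r-z)X+2\sigma Y-(\sigma+1)V.$$

Since $V\equiv0$, it follows that

$$(r-z(t))\,X(0)\,e^{-2\sigma t}+\sigma Y(0)\,e^{-2t}=0.$$

If $X(0)\neq0$, then $r-z$ is a multiple of $e^{2(\sigma-1)t}$, and boundedness forces $z\equiv r$. Then $\dot y=-y$, so $y\equiv0$, and $\dot z=-br\ne0$. This is a contradiction. Therefore $X=Y=V=0$, which says that the polynomial $(xs+y)(\xi s+\zeta)$ in $s$ is zero. Either the perturbation vanishes or the orbit lies on the $z$-axis. The only orbit on that axis that is bounded for all time is the origin.

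Consequently, for every compactly supported ergodic measure of (13) except the point mass at the origin, periodic $\alpha_1,\alpha_2,\alpha_3$ make all three conditional exponents smaller than any prescribed $-\gamma$. This includes the physical measure of the chaotic attractor. On every compact invariant set avoiding the origin, in particular on the pair of nontrivial fixed points, local synchronization is uniform at any prescribed rate.

Neither restriction can be removed. For $r>1$ the origin has a positive hidden exponent. Also, the orbits $(x,y,z)$ and $(-x,-y,z)$ send the same signal, so no response can converge to both from the same initial state unless they approach each other.

The third example is the Lorenz-96 model in any dimension $N\ge4$,

$$\dot x_k=x_{k-1}(x_{k+1}-x_{k-2})-x_k+F,\qquad k\in\mathbb Z/N\mathbb Z.$$

Take $x_1,x_2,x_3$ as drivers, the observation pattern used for filtering in [22]. Suppose that a solution $v$ of the variational equation vanishes identically on a block of at least three consecutive sites $l,\dots,m$, and that the block is not the whole ring. The equations at the sites $m$ and $l+1$ reduce to

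$$x_{m-1}v_{m+1}=0,\qquad x_l\,v_{l-1}=0.$$

The sites $l$ and $m-1$ are distinct. If the initial point has at most one zero coordinate, analyticity extends the block by one site, and repeating this gives $v=0$. So $H=0$ at every such point. For any ergodic measure whose support contains one of these points, three drivers and a periodic gain make all $N$ conditional exponents arbitrarily negative, however many positive exponents the drive has.

In conclusion, once its constants are allowed to vary periodically, the linear nonreplica scheme of [3] is optimal for every analytic system with bounded solutions. Its only obstruction is the growth of perturbations that never reach the drivers, and every response shares this obstruction. The gains depend on the system and on the desired rate, but not on the individual trajectory. They are obtained by successive limits and may be very large. No useful bound on their size, or on the radius $\kappa$ outside the affine case, is claimed here.
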